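\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\bp}{\mathbf p}
\begin{document}

\begin{center}
{\large\bf Classification of the integrable inhomogeneous\\ Lakshmanan-Myrzakulov equations in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} The Lakshmanan-Myrzakulov equation is considered with any number of transverse variables, variable coefficients and an arbitrary perturbation depending on the spin and its $x$-derivatives. All Lax integrable equations of this class are found, with no restriction on the size or differential order of the Lax matrices. The list contains a third-order inhomogeneous family and irreducibly $(n+2)$-dimensional equations. L-equivalent counterparts are derived. An invariant shows that these equations cannot be transformed into the known inhomogeneous extension.

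PACS: 02.30.Ik, 02.40.Hw, 75.10.Hk

KEYWORDS: inhomogeneous spin equation, Lakshmanan-Myrzakulov equation, non-isospectral Lax pair, classification, projective structure
\end{quote}

\section{Introduction}

The Heisenberg ferromagnet equation (HFE), $\bS_t=\bS\times\bS_{xx}$, is a basic model of soliton theory [1,2]. Two of its (2+1)-dimensional relatives belong to the family
\begin{equation}\label{old}
\bS_t=\{\bS\times(f_1\bS_x+\beta\bS_y)+u\bS\}_x+f_2\bS_x,\qquad
u_x=-\beta\,\bS\cdot(\bS_x\times\bS_y).
\end{equation}
Constant $f_1,\beta$ with $f_2=0$ give the Lakshmanan-Myrzakulov equation (LME). The further choice $f_1=0$, $\beta=1$ gives the Myrzakulov-I (M-I) equation [3,4].

The HFE stays integrable with coefficients linear in $x$ [5], and an extension of this kind was found for the M-I equation in Ref.~[6]. Esmakhanova, Nugmanova, Zhao and Wu [7] then constructed a Lax pair for (\ref{old}) with
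\begin{equation}\label{oldc}
\beta=\text{const},\qquad f_i=\mu_i(t)x+\nu_i(t),\quad i=1,2 .
\end{equation}
They start from a fixed form of the equation and a particular $su(2)$ prolongation. This leaves open which other extensions are integrable, and whether the inhomogeneity can be transformed away.

Here we settle the first question for the much larger class
\begin{equation}\label{gen}
\bS_t=\{\bS\times\partial_\beta\bS+u\bS\}_x+\partial_h\bS+\bK,\qquad
u_x=-\bS\cdot(\bS_x\times\partial_\beta\bS)-\bS\cdot\bK .
\end{equation}
There are $n\ge1$ transverse variables $y=(y_1,\dots,y_n)$, and $\partial_b=\sum_i b_i\partial_{y_i}$ for a vector $b$. The vectors $\beta\neq0$ and $h$ are arbitrary functions of $(x,y,t)$. The perturbation $\bK(x,y,t,\bS,\bS_x,\dots,\partial_x^m\bS)$ is an arbitrary vector function of any order $m\geq0$, and need not be polynomial or isotropic. The equation for $u$ is the condition that preserves $\bS\cdot\bS=1$. The complete list of integrable cases is the Theorem of Section 2.4. Section 4 answers the second question for (\ref{oldc}) and exhibits equations in the list that are not equivalent to it.

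Several ingredients come from earlier work. Non-isospectral hierarchies with extra variables or linearly $x$-dependent coefficients go back to Calogero and Degasperis [8]; see also [9]. The existence half of our theorem uses the same mechanism, so the main contribution is the converse. Its proof adapts the characteristic element of Marvan [10], and is related to the cyclic bases of Sakovich [11]. Lax pairs of arbitrary order for (1+1)-dimensional evolution equations are studied in [12]. The link between Lax pairs and projective structures on surfaces appears, for self-dual geometry, in the work of Dunajski and West [13] and Calderbank [14].

\section{The integrable equations}

All functions are analytic and all statements are local near a generic point, so domains may be shrunk freely. We let $\bS$ range over the complex quadric $\bS\cdot\bS=1$, which covers both the compact and the noncompact model. A \emph{local function} depends on $x,y,t$ and finitely many derivatives of $\bS,u$, taken modulo (\ref{gen}). Total derivatives are denoted by $D_x,D_t,D_{y_i}$.

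A \emph{Lax pair} is a system
\begin{equation}\label{lax}
\xi_x=U\xi,\qquad T\xi=V\xi,\qquad T=\partial_t-\partial_a,\quad a=a(y,t),
\end{equation}
where $U,V$ are square matrices of local functions, of any size, and $TU-D_xV+[U,V]=0$. The pair is \emph{trivial} if, on some open set, $U=(D_xG)G^{-1}$ and $V=(TG)G^{-1}$ for a matrix $G$ of local functions. In the pairs of Refs.~[3,6,7] the spectral parameter enters through $a$. Accordingly, we call (\ref{gen}) \emph{integrable} if it has nontrivial pairs, on a common domain, for infinitely many $a$.

In terms of $\bM=\bS\times\partial_\beta\bS+u\bS$, Eq.~(\ref{gen}) is equivalent to
\begin{equation}\label{M}
\partial_\beta\bS=-\bS\times\bM,\qquad \bM_x=\bS_t-\partial_h\bS-\bK,\qquad u=\bS\cdot\bM .
\end{equation}
We write $J\bX=\bS\times\bX$ and $\widehat\bX=-\frac i2\sum X_j\sigma_j$, where $\sigma_j$ are the Pauli matrices. The hat turns cross products into commutators.

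\subsection{Local solutions of differential equations in $x$}

Fix $a\not\equiv h$. Taking first integrals of $T$ as new variables $y$, we may assume $a=0$. Eq.~(\ref{gen}) keeps its form, with $\partial_h-\partial_a$ as the new $\partial_h$. After a linear change of $y$ we may also assume $\beta_1h_1\ne0$. Put $\lambda=h_1/\beta_1$ and $\gamma=h-\lambda\beta$, so that $\gamma_1=0$. Then (\ref{M}) reads
\begin{equation}\label{gour}
\beta_1\bS_{y_1}=-\bS\times\bM-\sum_{i\ge2}\beta_i\bS_{y_i},\qquad
\bM_x=\bS_t+\lambda\bS\times\bM-\partial_\gamma\bS-\bK .
\end{equation}
Let $s=(s^1,s^2)$ be a chart on the quadric. System (\ref{gour}) is solved for $s_{y_1}$ and $\bM_x$, with one equation per unknown, and has no integrability conditions. Independent coordinates are $x,y,t$ and
\[
s_{ikI}=D_x^iD_t^kD^Is,\qquad \bM_{jkI}=D_{y_1}^jD_t^kD^I\bM ,
\]
where $D^I$ is a derivative in $y_2,\dots,y_n$. For $n=1$ the multi-index $I$ is absent.

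Give $s_{ikI}$ the \emph{weight} $k$, give $\bM_{jkI}$ the weight $j+k+1$, and give $x,y,t$ weight zero. The \emph{rank} of a coordinate is the pair (weight, $|I|$), ordered lexicographically. From (\ref{gour}) one computes first $D_x\bM_{0kI}$, then $D_{y_1}s_{ikI}$, and then $D_x\bM_{jkI}$. This shows that $D_{y_1}$ raises the weight by at most one, and that
\begin{equation}\label{Dx}
\begin{aligned}
D_x\bM_{0kI}&=\lambda J\bM_{0kI}+(\partial\bS/\partial s)\,s_{0,k+1,I}+\cdots,\\
D_x\bM_{jkI}&=\lambda J\bM_{jkI}-\beta_1^{-1}J\bM_{j-1,k+1,I}+\cdots\qquad(j\ge1).
\end{aligned}
\end{equation}
The dots involve only coordinates of lower rank.

\medskip\noindent{\bf Lemma.} \emph{Let a column $W$ of local functions satisfy $D_xW=F$, where $F$ is a function of $W$, $\bM$ and the coordinates of weight zero. Then $W$ depends only on $u$ and the coordinates of weight zero. If $F$ depends only on $x,y,t,\bS,W$, then $W$ depends only on $x,y,t$.}

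\medskip\noindent\emph{Proof.} Suppose that a coordinate of highest rank in $W$ has weight $\ell\ge1$ and multi-index $I$. Put
\[
Q_i=\partial W/\partial s_{i\ell I},\qquad N_j=\partial W/\partial\bM_{j,\ell-1-j,I}\quad(0\le j<\ell),\qquad N_\ell=0 .
\]
Differentiating $D_xW=F$ with respect to $s_{i\ell I}$, $i\ge1$, gives $D_xQ_i+Q_{i-1}=F_WQ_i$. By descending induction all $Q_i$ vanish. Differentiating with respect to $s_{0\ell I}$ then gives $N_0\,\partial\bS/\partial s=0$, so the rows of $N_0$ are parallel to $\bS$. If the rank is $(1,0)$, this says that $\bM$ enters $W$ only through $u$, as claimed.

If the rank is higher, $F$ does not contain the coordinates of that rank explicitly. Then (\ref{Dx}) gives
\[
D_xN_j+\lambda N_jJ-\beta_1^{-1}N_{j+1}J=F_WN_j .
\]
Take a point where some $N_j\neq0$, and fix $y,t$. To obtain an integral curve of $D_x$ through this point, choose the functions $s_{0kI}(x)$ freely, subject to finitely many prescribed Taylor coefficients, and solve the ordinary differential equations (\ref{Dx}) successively.

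Along such a curve choose a row $\rho(x)$ with $\rho_x=-\rho F_W$, such that the vectors $\bp_j=(\rho N_j)^T$ are not all zero. They satisfy
\begin{equation}\label{chain}
\bp_{j,x}=\lambda\bS\times\bp_j-\beta_1^{-1}\bS\times\bp_{j+1},\qquad \bS\times\bp_0=0,\qquad \bp_\ell=0 .
\end{equation}
Let $\bp_e$ be the first one that is not identically zero. Then $\bS\times\bp_e=0$, so $\bp_e=\nu\bS$. The scalar product of the $e$-th equation with $\bS$ gives $\nu_x=0$, and we normalize $\nu=1$. Now (\ref{chain}) is a closed system of ordinary differential equations for $\bS,\bp_{e+1},\dots,\bp_{\ell-1}$. Hence $\bS(x)$ lies in one of finitely many analytic families with at most $3\ell$ parameters. This is impossible, because all but finitely many Taylor coefficients of $s(x)$ were arbitrary. The first assertion follows.

Let $\bM^\perp=\bM-u\bS$. We have
\begin{equation}\label{ux}
D_xu=\bS_x\cdot\bM^\perp-\bS\cdot\bK .
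\end{equation}
If $F$ depends only on $x,y,t,\bS,W$, the terms with $\bM^\perp$ force $W_u=0$. If $W$ contained some $s_{i0I}$, with $i$ maximal, then $D_xW$ would contain $s_{i+1,0,I}$ while $F$ would not. \hfill$\square$

\medskip
Put $A=\lambda J$. The Lemma implies that \emph{no local field of lines or planes in $\mathbb C^3$ is invariant under $D_x-A$}. Indeed, in a chart of the Grassmannian such a field solves a Riccati equation of the type just treated, so it depends only on $x,y,t$. It is then invariant under cross multiplication by all differences $\bS-\bS'$. These differences span $\mathbb C^3$, and $so(3,\mathbb C)$ acts irreducibly.

\subsection{The Lax pairs}

Let $(U,V)$ be a nontrivial pair, still with $a=0$. The operators $\nabla_x=D_x-\operatorname{ad}U$ and $\nabla_t=D_t-\operatorname{ad}V$ commute. We extract the necessary conditions in three steps.

\medskip\noindent\emph{Step 1. There is a nonzero local linear map $P$ from $\mathbb C^3$ to matrices with}
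\begin{equation}\label{P}
\nabla_xP=-PA .
\end{equation}
Let $\delta$ be the exterior differential at fixed $x,y,t$. The zero-curvature condition gives $\nabla_t\delta U=\nabla_x\delta V$.

The operator $\nabla_t$ raises the highest index $k$ among the differentials in a form. It is therefore injective on forms of positive degree. Integrating by parts, every matrix 1-form is uniquely the sum of an element of the image of $\nabla_t$ and a \emph{reduced} form, meaning one that contains only $\delta s_{i0I}$ and $\delta\bM_{j0I}$. Write $\delta V=\nabla_t\theta+\chi$ with $\chi$ reduced. Then
\[
\nabla_x\chi=\nabla_t(\delta U-\nabla_x\theta),
\]
so the reduced part of $\nabla_x\chi$ vanishes.

Suppose that $\chi$ contains some $\delta\bM_{j0I}$. Choose one of highest rank, and let $P$ be its coefficient. Integration by parts changes only the index $k$. Hence, by (\ref{Dx}), the coefficient of $\delta\bM_{j0I}$ in the reduced part of $\nabla_x\chi$ is $\nabla_xP+PA$. This proves (\ref{P}).

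Suppose instead that $\chi$ contains only differentials $\delta s_{i0I}$. Then $\nabla_x\chi$ is itself reduced, and a term with maximal $i$ cannot cancel. So $\chi=0$, which gives $\delta V=\nabla_t\theta$ and $\delta U=\nabla_x\theta$. The first relation implies $\nabla_t(\delta\theta-\theta\wedge\theta)=0$, and thus $\delta\theta=\theta\wedge\theta$. By the Frobenius theorem, $\theta=(\delta G)G^{-1}$ for a local matrix $G$. In the gauge $\xi=G\xi'$ we have
\[
\delta U'=G^{-1}(\delta U-\nabla_x\theta)G=0,
\]
and likewise $\delta V'=0$. A flat pair depending only on $x,y,t$ is trivial, so this case does not occur.

\medskip\noindent\emph{Step 2. There is a local vector $\mathbf v$ with}
\begin{equation}\label{v}
D_t(\lambda\bS)-D_x\mathbf v+\lambda\bS\times\mathbf v=0 .
\end{equation}
Put $P_k=\nabla_t^kP$. From (\ref{P}),
\begin{equation}\label{Pk}
\nabla_xP_k=-P_kA-kP_{k-1}D_tA-\dots-P_0D_t^kA .
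\end{equation}
The sum $E_k$ of the images of $P_0,\dots,P_k$ is thus invariant under $\nabla_x$. The kernel of $P_k$ modulo $E_{k-1}$, where $E_{-1}=0$, is invariant under $D_x-A$. By Section 2.1 this kernel is $0$ or $\mathbb C^3$.

Since $P_0\neq0$ and the matrix size is finite, there is a $k\ge1$ for which $(P_0,\dots,P_{k-1})$ is injective on $\mathbb C^{3k}$ and $P_k=\sum_{j<k}P_jC_j$, with local $3\times3$ matrices $C_j$. Apply $\nabla_x$, use (\ref{Pk}), and compare the coefficients of $P_{k-1}$:
\[
-C_{k-1}A-kD_tA=-AC_{k-1}+D_xC_{k-1}.
\]
So $C=-C_{k-1}/k$ satisfies $D_tA-D_xC+[A,C]=0$. The skew-symmetric part of this identity is (\ref{v}).

\medskip\noindent\emph{Step 3. Solution of (\ref{v}).} Put $\mathbf v=\lambda\bM+\bW$. By (\ref{gour}), Eq.~(\ref{v}) is equivalent to
\begin{equation}\label{W0}
D_x\bW-\lambda\bS\times\bW=\lambda(\bK+\partial_\gamma\bS)+\lambda_t\bS-\lambda_x\bM .
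\end{equation}
By the Lemma, $\bW$ depends only on $u$ and the coordinates of weight zero. By (\ref{ux}), the terms with $\bM^\perp$ give
\[
\bW_u\,(\bS_x\cdot\bM^\perp)=-\lambda_x\bM^\perp .
\]
Taking $\bM^\perp\neq0$ orthogonal to $\bS_x$ we get $\lambda_x=0$, and then $\bW_u=0$. If $\bW$ contained some $s_{i0I}$ with $I\neq0$, the one with maximal $i$ would produce an uncancelled $s_{i+1,0,I}$ in (\ref{W0}). So $\bW$ contains no transverse derivatives, and (\ref{W0}) forces $\gamma=0$.

Conversely, a solution of (\ref{W0}) yields the pair $U=\lambda\widehat\bS$, $V=\widehat{\mathbf v}$. It is nontrivial, because by the Lemma a local solution of $D_xG=\lambda\widehat\bS G$ cannot depend on $\bS$ and hence cannot be invertible. In the original variables we have proved the following.

\medskip\noindent{\bf Proposition.} \emph{Let $a\not\equiv h$. A nontrivial pair (\ref{lax}) exists if and only if $h-a=\lambda\beta$ for a function $\lambda(y,t)$ and the equation
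\begin{equation}\label{W}
D_x\bW-\lambda\bS\times\bW=\lambda\bK+(T\lambda)\bS
\end{equation}
has a solution $\bW(x,y,t,\bS,\bS_x,\dots)$ of finite order. One such pair is $U=\lambda\widehat\bS$, $V=\lambda\widehat\bM+\widehat\bW$.}

\subsection{The admissible perturbations}

From now on $y,t$ are parameters, and ``constant'' means a function of them. A vector independent of $\bS$ is said to have order $-1$. We use two elementary facts.

(F1) If $\bX$ has order $k\ge0$, then $D_x\bX-\lambda\bS\times\bX$ has order $k+1$.

(F2) If $D_x\bX=c\,\bS+\bS\times\mathbf c$, with $c$ and $\mathbf c$ independent of $\bS$, then $\bX$ is constant and $c=0$, $\mathbf c=0$. Indeed, $\bX$ has order $-1$, and an affine function of $\bS$ that vanishes on a piece of the quadric is zero.

Together they show that for $\lambda\neq0$ Eq.~(\ref{W}) determines both $\bW$ and the constant $T\lambda$ uniquely.

Suppose now that nontrivial pairs exist for $m+2$ different $a^{(i)}\not\equiv h$. The corresponding $\lambda_i$ are distinct and nonzero. Subtracting two of the relations $h-a^{(i)}=\lambda_i\beta$ shows that $\beta$, and then $h$, does not depend on $x$.

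Let $\bW(z)=\sum\bW_kz^k$ and $\alpha(z)=\sum\alpha_kz^k$ be the polynomials of degree at most $m+1$ that interpolate $\bW$ and $T\lambda$ at the nodes $\lambda_i$. Let $\bX_k$ be the divided difference of $\bW$ at $\lambda_1,\dots,\lambda_k$. By (\ref{W}) and (F1), $\bX_1$ and $\bX_2$ have order at most $m-1$. For $k\ge3$ the term $\lambda\bK$ drops out of the divided difference, and
\[
D_x\bX_k-\lambda_k\bS\times\bX_k=\bS\times\bX_{k-1}+\text{const}\cdot\bS .
\]
So $\bX_k$ has order at most $m+1-k$ for $2\le k\le m+2$. In particular $\bW_{m+1}=\bX_{m+2}$ is independent of $\bS$. Comparing zeros and leading coefficients,
\[
D_x\bW(z)-z\bS\times\bW(z)-z\bK-\alpha(z)\bS=-\bS\times\bW_{m+1}\prod_i(z-\lambda_i).
\]
Set $z=0$ and apply (F2). We find that $\bW_{m+1}=0$, that $\alpha_0=0$, and that $\bW_0=\bH$ is constant. Hence, for all $z$,
\begin{equation}\label{poly}
D_x\bW(z)-z\bS\times\bW(z)=z\bK+\alpha(z)\bS .
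\end{equation}

To solve (\ref{poly}) we need the vectors of the HFE hierarchy [15],
\[
\bR_0=\bS,\qquad \bR_{k+1}=-\bS\times D_x\bR_k-\tfrac12\,\bS\sum_{j=1}^k\bR_j\cdot\bR_{k+1-j}.
\]
They obey $D_x\bR_k=\bS\times\bR_{k+1}$. To see this, differentiate $\sum_{j=0}^k\bR_j\cdot\bR_{k-j}=\delta_{k0}$. By induction, $\bS\cdot D_x\bR_k=-\sum_{j=1}^k\bR_j\cdot(\bS\times\bR_{k+1-j})=0$.

Substitution shows that each row below solves (\ref{poly}). Here $f=\mu x+\nu$, and $\phi$ is any scalar function of $x,\bS,\bS_x,\dots$
\[
\begin{array}{c|l|l|c}
 &\bW(z)&\bK&\alpha(z)\\ \hline
1&\bH&\bH\times\bS&0\\
2&z\phi\bS&D_x(\phi\bS)&0\\
3&zf\bS&f\bS_x&\mu z\\
4&zf\bS\times\bS_x-z^2f\bS&(f\bS\times\bS_x)_x&-\mu z^2\\
5&z(f\bS_x)_x+z^2f\bS\times\bS_x-z^3f\bS&(f\bS_x)_{xx}&-\mu z^3\\
6&\sum_{j=1}^kz^j\bR_{k-j}\quad(k\ge4)&D_x\bR_{k-1}&0
\end{array}
\]
We claim that these rows span all solutions with $\alpha_0=0$. For $k\geq2$, the coefficient of $z^k$ in (\ref{poly}) is
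\begin{equation}\label{rec}
D_x\bW_k-\bS\times\bW_{k-1}=\alpha_k\bS .
\end{equation}
Let $d$ be the largest index with $(\bW_d,\alpha_d)\neq0$, and suppose $d\ge2$. The equations with $k=d+1$ and $k=d$ give $\bW_d=f\bS$, where $f=\alpha_dx+\nu$. If $d=2$ or $d=3$, adding row 4 or row 5 lowers $d$.

If $d\ge4$, the equations with $k=d$ and $k=d-1$ give, for some scalars $\phi_1,\phi_2$,
\[
\bW_{d-1}=-f\bS\times\bS_x+\phi_1\bS,\qquad
\bW_{d-2}=-(f\bS_x)_x-\phi_1\bS\times\bS_x+\phi_2\bS .
\]
The scalar product with $\bS$ of the equation with $k=d-2$ becomes
\[
\alpha_{d-2}=D_x\bigl(\bS\cdot\bW_{d-2}+\tfrac12f\,\bS_x^2\bigr)+\tfrac12\alpha_d\,\bS_x^2 .
\]
A total derivative of first order is affine in $\bS_x$, so $\alpha_d=0$. Subtracting a multiple of row 6 now lowers $d$.

Finally we reach $d\le1$. Eq.~(\ref{rec}) with $k=2$ gives $\bW_1=\phi\bS$, and the remaining solution is a combination of rows 1--3. This proves the claim. Row 2 is absorbed by renaming $u+\phi$ as $u$.

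\subsection{The result and its reductions}

Conversely, every combination of the rows solves (\ref{W}) whenever $T\lambda=\alpha(\lambda)$. This first-order equation has infinitely many local solutions. Together with the Proposition and the uniqueness noted after (F2), this gives the classification.

\medskip\noindent{\bf Theorem.} \emph{Eq.~(\ref{gen}) is integrable if and only if $\beta$ and $h$ are independent of $x$ and, after a shift of $u$ by a function of $x,y,t,\bS,\bS_x,\dots$,
\begin{equation}\label{K}
\bK=(f_1\bS\times\bS_x)_x+f_2\bS_x+(f_3\bS_x)_{xx}+\bH\times\bS+\sum_{k\ge4}c_kD_x\bR_{k-1},
\qquad f_i=\mu_ix+\nu_i .
\end{equation}
The sum is finite, and $\beta\neq0$, $h$, $\mu_i$, $\nu_i$, $\bH$, $c_k$ are arbitrary functions of $(y,t)$. Nontrivial pairs for $m+2$ different $a\not\equiv h$ already force this form.}

\emph{In the integrable case, a nontrivial pair with $a\not\equiv h$ exists exactly when $a=h-\lambda\beta$, where $\lambda(y,t)\not\equiv0$ solves
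\begin{equation}\label{spec}
\lambda_t-\partial_h\lambda+\lambda\,\partial_\beta\lambda=\mu_2\lambda-\mu_1\lambda^2-\mu_3\lambda^3 .
\end{equation}
One may take $U=\lambda\widehat\bS$ and $V=\widehat{\mathbf v}$, with}
\begin{equation}\label{V}
\begin{aligned}
\mathbf v={}&\bH+\lambda\{\bS\times(f_1\bS_x+\partial_\beta\bS)+(f_3\bS_x)_x+(u+f_2)\bS\}\\
&+\lambda^2(f_3\bS\times\bS_x-f_1\bS)-\lambda^3f_3\bS+\sum_{k\ge4}c_k\sum_{j=1}^k\lambda^j\bR_{k-j}.
\end{aligned}
\end{equation}

Four special cases deserve mention.

i) Take $n=1$ and $h=f_3=c_k=0$, $\bH=0$, with $\beta$ constant and the other coefficients independent of $y$. We recover (\ref{old}), (\ref{oldc}) and the spectral equation of Ref.~[7].

ii) The choice $f_3=x$ gives the third-order equation
\begin{equation}\label{third}
\begin{aligned}
\bS_t&=\{\bS\times\bS_y+(x\bS_x)_x+u\bS\}_x,\\
u_x&=-\bS\cdot(\bS_x\times\bS_y)+2\bS_x^2+\tfrac32x(\bS_x^2)_x,
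\end{aligned}
\end{equation}
with $\lambda_t+\lambda\lambda_y=-\lambda^3$. By the Theorem, no perturbation $\bK$ of any order produces a power above three on the right of (\ref{spec}).

iii) For every $n$, the choice $\bK=0$, $h=0$ and
\begin{equation}\label{multi}
\partial_\beta=\partial_{y_1}+t\,\partial_{y_2}+\dots+t^{n-1}\partial_{y_n}
\end{equation}
gives an integrable equation in $n+2$ independent variables.

iv) Add to (\ref{K}) a torque $\bK'(x,y,t,\bS)$ orthogonal to $\bS$. If even one nontrivial pair with $a\not\equiv h$ remains, then $\bK'=\bH'(y,t)\times\bS$. Indeed, subtracting (\ref{poly}) at $z=\lambda$ from (\ref{W}) gives
\[
D_x\bX-\lambda\bS\times\bX=\lambda\bK'+c\,\bS
\]
with a constant $c$. By (F1), $\bX$ is independent of $\bS$. The component along $\bS$ gives $\bX_x=0$ and $c=0$, so $\bK'=\bX\times\bS$. In particular, adding a magnetic anisotropy torque to the LME destroys all these pairs.

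\section{The L-equivalent and gauge equivalent system}

Consider the real compact model with $\bH=0$ and $c_k=0$. We regard $\bS$ as the tangent of a space curve and use the Hasimoto frame [16]. Choose a unit vector $\mathbf e_1\perp\bS$ and $\mathbf e_2=\bS\times\mathbf e_1$, with $\mathbf e_{1x}\cdot\mathbf e_2=0$. Put
\[
\langle\bX\rangle=\tfrac12\bX\cdot(\mathbf e_1-i\mathbf e_2),\qquad q=\langle\bS_x\rangle,\qquad
\omega(\partial)=\partial\mathbf e_1\cdot\mathbf e_2 .
\]
For any vector field $\partial$ that commutes with $\partial_x$, the compatibility conditions of the frame are
\begin{equation}\label{frame}
\langle\partial\bS\rangle_x=\partial q-i\omega(\partial)q,\qquad
\omega(\partial)_x=-\bS\cdot(\bS_x\times\partial\bS).
\end{equation}
Define
\[
r=\langle\bS_t-\partial_h\bS\rangle,\qquad v=-\omega(\partial_t-\partial_h),\qquad w=u-f_3\bS_x^2-\omega(\partial_\beta).
\]
Eq.~(\ref{gen}) and (\ref{frame}) with $\partial=\partial_\beta$ determine $r$ and $w_x$. Eq.~(\ref{frame}) with $\partial=\partial_t-\partial_h$ gives the evolution of $q$ and the equation for $v$. The result is
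\begin{equation}\label{nls}
\begin{aligned}
&q_t-\partial_hq+ivq=r_x,\qquad r=-i\partial_\beta q-i(f_1q)_x+(f_3q)_{xx}+(f_2+w)q,\\
&v_x=4\operatorname{Im}(q\bar r),\qquad w_x=4\operatorname{Re}\bigl(\bar q\,(f_3q)_x\bigr).
\end{aligned}
\end{equation}
This is an inhomogeneous equation of Hirota type in $n+2$ variables.

Let $g\in SU(2)$ be a lift of the frame $(\mathbf e_1,\mathbf e_2,\bS)$. The gauge transformation $\xi=g\Phi$ turns the pair of the Theorem into
\begin{equation}\label{nlslax}
\Phi_x=\begin{pmatrix}-i\lambda/2&q\\-\bar q&i\lambda/2\end{pmatrix}\Phi,\qquad
(\partial_t-\partial_h+\lambda\partial_\beta)\Phi=\begin{pmatrix}-iE/2&B\\-B^*&iE/2\end{pmatrix}\Phi,
\end{equation}
where
\[
E=v+\lambda(f_2+w)-\lambda^2f_1-\lambda^3f_3,\qquad B=r-\lambda\{f_1q+i(f_3q)_x\}-\lambda^2f_3q .
\]
The star conjugates the coefficients of the polynomial in $\lambda$. Given (\ref{spec}), the compatibility condition of (\ref{nlslax}) is (\ref{nls}).

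When $f_3=0$, the function $w$ is independent of $x$ and can be removed by a rotation of the frame depending on $(y,t)$. Then (\ref{nls}) becomes
\begin{equation}
\begin{aligned}
&i(q_t-\partial_hq)-(f_1q)_{xx}-\partial_\beta q_x-i(f_2q)_x-vq=0,\\
&v_x=2\{(f_1|q|^2)_x+\mu_1|q|^2+\partial_\beta|q|^2\}.
\end{aligned}
\end{equation}
The term $2\mu_1|q|^2$ is missing from Eq.~(26) of Ref.~[7].

\section{Removable and essential inhomogeneities}

Call two equations \emph{equivalent} if they are related by an invertible change
\begin{equation}\label{eqv}
\tilde x=X(x,y,t),\qquad \tilde y=Y(y,t),\qquad \tilde t=\tau(t),
\end{equation}
together with an invertible substitution of local functions for $\bS,u$. After the two equations in (\ref{lax}) are recombined linearly, such a map takes nontrivial pairs to nontrivial pairs. It takes integral curves of $T$ in $(y,t)$-space to integral curves of $\tilde T$.

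By the Theorem, these curves are projections of solutions of
\begin{equation}\label{char}
\dot y=\lambda\beta-h,\qquad \dot\lambda=\mu_2\lambda-\mu_1\lambda^2-\mu_3\lambda^3 ,
\end{equation}
where the dot is $d/dt$. Every solution with $\lambda\neq0$ occurs, as one sees by solving a Cauchy problem for (\ref{spec}). Those with $\lambda=0$ are limits of these. Hence \emph{the family of curves $y(t)$ defined by (\ref{char}) is an invariant of the equation}. This has four consequences.

\medskip
i) \emph{The extra dimensions are essential.} The tangents to the curves span the distribution generated by $\partial_t-\partial_h$ and $\partial_\beta$, which is therefore invariant. If some transverse variable is a mere parameter, it is a first integral of this distribution. For (\ref{multi}), repeated brackets of $\partial_t$ with $\partial_\beta$ span all directions, so there is no nonconstant first integral. Thus no equivalence reduces this equation to a family of equations (\ref{gen}) with smaller $n$.

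\medskip
ii) \emph{For $n=1$ every projective structure occurs.} Eliminating $\lambda$ from (\ref{char}) gives
\begin{equation}\label{ode}
\ddot y=A_0+A_1\dot y+A_2\dot y^2+A_3\dot y^3,\qquad A_3=-\mu_3/\beta^2 ,
\end{equation}
with coefficients depending on $(y,t)$. This is the geodesic equation of a projective structure.

Conversely, let any equation of this cubic form be given. Take $\beta=1$, and choose $h$ so that $\dot y=-h(y,t)$ defines a one-parameter family of its solutions. Along any solution, $\lambda=\dot y+h$ has a derivative that is cubic in $\lambda$ and vanishes at $\lambda=0$. This determines $\mu_1,\mu_2,\mu_3$.

The condition $A_3=0$ is preserved by (\ref{eqv}). Therefore an equation with $\mu_3\ne0$, such as (\ref{third}), is not equivalent to any equation with $\mu_3=0$, and in particular not to (\ref{old}), (\ref{oldc}).

\medskip
iii) \emph{Dependence on $y$ is essential.} Consider
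\begin{equation}\label{PII}
\bS_t=\{\bS\times\bS_y+u\bS\}_x+2xy\,\bS_x+\bigl(y^2+\tfrac t2\bigr)\bS_y,\qquad u_x=-\bS\cdot(\bS_x\times\bS_y).
\end{equation}
Here (\ref{ode}) is the second Painlev\'e equation
\[
\ddot y=F=2y^3+ty-\tfrac12 .
\]
If (\ref{PII}) were equivalent to an equation with $y$-independent coefficients, this ordinary differential equation would have a nonzero symmetry $\eta(y,t)\partial_y$. The symmetry conditions are $\eta_{yy}=\eta_{ty}=0$ and $\eta_{tt}+\eta_yF=\eta F_y$. Write $\eta=cy+b(t)$. The coefficients of $y^3$ and $y^2$ give $c=0$ and $b=0$. So (\ref{PII}) is not equivalent to any member of (\ref{old}), (\ref{oldc}).

\medskip
iv) \emph{For $\beta\neq0$, Eq.~(\ref{old}) with (\ref{oldc}) is equivalent to the homogeneous M-I equation if and only if $\mu_1$ is constant.} The invariant equation is $\ddot y=\mu_2\dot y-\mu_1\dot y^2/\beta$, while for the M-I equation it is $\ddot y=0$. An equation obtained from the latter by (\ref{eqv}) has
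\[
A_2=-(\ln Y_y)_y,\qquad A_1=\tau''/\tau'-2(\ln Y_y)_t .
\]
Hence $A_{1y}=2A_{2t}$, which here means $\mu_1'=0$.

For the converse, let $\tilde x=\rho x+b$, where $\rho$ and $b$ depend on $(y,t)$, and let $\tilde y=Y(y)$, $\tilde t=\tau(t)$, $\tilde u=\rho u/\tau'$. Eq.~(\ref{old}) keeps its form, with
\[
\tilde f_1=\rho(f_1\rho+\beta\tilde x_y)/\tau',\qquad \tilde\beta=\rho\beta Y'/\tau',\qquad \tilde f_2=(f_2\rho-\tilde x_t)/\tau' .
\]
For constant $\mu_1$ choose
\[
\tau'=e^{\int\mu_2dt},\qquad \rho=\tau'e^{-\mu_1y/\beta},\qquad \beta Y'=e^{\mu_1y/\beta},\qquad \beta b_y=-\nu_1\rho .
\]
Then $\tilde f_1=0$ and $\tilde\beta=1$. The coefficient $\tilde f_2$ is independent of $\tilde x$ and is absorbed into $\tilde u$. In particular, the inhomogeneity of Ref.~[6], where $\mu_1=0$, is removable.

\section{Conclusion and remarks}

We have determined all integrable equations of the class (\ref{gen}), for any number of transverse variables and any order of the perturbation. They are given by (\ref{K}), with the Lax pair (\ref{spec}), (\ref{V}). The known family (\ref{oldc}) is one special case. Equations (\ref{third}) and (\ref{PII}) are not equivalent to it, and (\ref{multi}) cannot be reduced to fewer dimensions.

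The necessity part refers to Lax pairs of the form (\ref{lax}). Three questions lie outside its scope:

1$^0$. linear problems in which the transverse derivatives have matrix coefficients or higher order;

2$^0$. perturbations $\bK$ that contain $u$ or transverse derivatives of $\bS$;

3$^0$. the inhomogeneous Ishimori, Myrzakulov-VIII and Myrzakulov-IX equations asked about in Ref.~[7], whose linear problems are of a different type.

\end{document}
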